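\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{A scrambled version of Drisko's theorem for two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{0.075in}

\begin{abstract}
Take $m$ sets of size $n\ge4$, each independent in two given matroids, and redistribute their elements into classes of size at most $b$. We show that if $m>b(n-1)/2$, then the classes have a rainbow set of size $n$ that is independent in both matroids. The case of bipartite matchings with $b=n$ settles a conjecture of Aharoni and Briggs. For matchings in arbitrary graphs, $m>b(n-1)$ suffices. Both bounds are sharp for even $b$.
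\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

An \emph{occurrence} in a family of sets $A_1,\ldots,A_m$ is a pair $(i,e)$ with $e\in A_i$. A \emph{$b$-scrambling} of the family is a partition of its occurrences into classes of size at most $b$. A set is \emph{rainbow} for the scrambling if its elements have occurrences in pairwise different classes. When the classes are the sets $A_i$ themselves, this is the usual notion of a partial rainbow set.

Drisko's theorem \cite{Drisko}, in the form given by Aharoni and Berger \cite{AB09}, says that $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. Many more matchings are needed if they may be scrambled. The best bound known to us is due to Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{ABBSZ} (see \cite[Section~8 on scrambling]{ABr}), and its proof is topological:

\begin{thm}\label{thm:old}
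Every $n$-scrambling of at least $n^2-n/2$ matchings of size $n$ in a bipartite graph has a rainbow matching of size $n$.
\end{thm}

The lower bound in \cite{ABBSZ} is about half as large. Aharoni and Briggs \cite{ABr} proposed that it is the truth, and proved an analogous statement for paths in networks.

\begin{conj}\label{conj}
For $n\ge4$, every $n$-scrambling of $\binom n2+1$ matchings of size $n$ in a bipartite graph has a rainbow matching of size $n$.
\end{conj}

We prove this conjecture in the setting of matroids.

A matroid $\M$ on a finite ground set $S$ is identified with its family of independent sets, and $\rk_\M$ is its rank function. We write $A+e$ and $A-e$ for adding and removing one element, and $\M|A$ and $\M/A$ for restriction and contraction. A \emph{coloop} is an element that lies in no circuit. Other terms are as in \cite{Oxley}. For $x\in\mathbb R^S$ let $x(A)=\sum_{e\in A}x_e$ and $|x|=x(S)$. For a family $\C$ of subsets of $S$, let $P(\C)$ be the convex hull of the incidence vectors of its members. Graphs may have parallel edges.

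The matchings of a bipartite graph are the common independent sets of two partition matroids. Kotlar and Ziv \cite{KZ} extended Drisko's theorem accordingly (see \cite{BM} for a recent refinement):

\begin{thm}\label{thm:KZ}
If $\M$ and $\N$ are matroids on $S$, then a family of $2n-1$ members of $\M\cap\N$ of size $n$ has a rainbow set of size $n$ belonging to $\M\cap\N$.
\end{thm}

Our main result is the scrambled counterpart of this theorem.

\begin{thm}\label{thm:main}
Let $\M$ and $\N$ be matroids on $S$, let $n\ge4$ and let $m>b(n-1)/2$. Every $b$-scrambling of $m$ members of $\M\cap\N$ of size $n$ has a rainbow set of size $n$ belonging to $\M\cap\N$.
\end{thm}

Conjecture~\ref{conj} is the case of two partition matroids with $b=n$. In graphs that need not be bipartite the threshold doubles.

\begin{thm}\label{thm:graphs}
Let $n\ge3$ and $m>b(n-1)$. Every $b$-scrambling of $m$ matchings of size $n$ in a graph has a rainbow matching of size $n$.
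\end{thm}

Both bounds are sharp when $b$ is even. Let $R=\{p_iq_i:1\le i\le n-1\}$ be a matching and let $u,v$ be two further vertices. For each $i$ take $b/2$ copies of the matching $R-p_iq_i+up_i+q_iv$, and put the $b$ occurrences of $up_i$ and $q_iv$ in one class. Let all other classes be singletons. These $b(n-1)/2$ matchings lie in a bipartite graph, and every matching of size $n$ in it contains both $up_i$ and $q_iv$ for some $i$. So no such matching is rainbow. Adding $b/2$ copies of each $R-p_iq_i+uq_i+p_iv$, with classes formed in the same way, gives $b(n-1)$ matchings in a non-bipartite graph that still have no rainbow matching of size $n$.

We derive both theorems from a fractional statement, in which the scrambling is replaced by an arbitrary third matroid.

\begin{thm}\label{thm:frac}
Let $\C$ be a family of subsets of $S$, let $\LL$ be a matroid on $S$, and let $\nu$ be the largest size of a set in $\C\cap\LL$. Let $\beta>0$, and let $x\in P(\C)$ satisfy $x(A)\le\beta\rk_\LL(A)$ for all $A\subseteq S$.
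\begin{enumerate}[(a)]
\item Suppose that $\C$ is the intersection of two matroids. If $\beta\le2/5$, or if $\beta\le 2/3$ and $\beta\nu<2$, then $|x|\le(1+\beta/2)\nu$.
\item Suppose that $\C$ is the family of matchings of a graph with edge set $S$. If $\beta\le1/2$ and $\beta\nu<1$, then $|x|\le(1+\beta)\nu$.
\end{enumerate}
\end{thm}

For three matroids and $\beta=1$ the sharp bound is $|x|\le2\nu$, by a theorem of Aharoni and Berger \cite{AB06}; the case of partition matroids is due to F\"uredi \cite{Furedi}. Part (a) determines the sharp factor for all $\beta\le2/5$. To see that it is sharp, take a path with three edges. Give the two end edges weight $\beta/2$ and put them in one class. Replace the middle edge by parallel copies in separate classes, each of weight at most $\beta$, with total weight $1-\beta/2$. Then $\nu=1$ and $|x|=1+\beta/2$. We do not know whether the condition $\beta\nu<2$ can be dropped when $2/5<\beta\le2/3$.

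The proof bears some resemblance to the colorful alternating trails of Kotlar and Ziv \cite{KZ}, which have two features. An exchange along a trail preserves the span in one matroid, so the other matroid can decide later which exchanges are made. Also, each new color is charged to a new element of the partial rainbow set. Lemma~\ref{lem:exchange} below performs a similar postponed exchange. Since our classes carry no independence structure, we use a dimension count at a vertex of a polytope. The use of such a vertex goes back to F\"uredi \cite{Furedi}. Splitting matroids along tight sets is taken from Linhares, Olver, Swamy and Zenklusen \cite{LOSZ}, and the token count is a standard device of iterative rounding \cite{LRS}.

\section{Proof of Theorem~\ref{thm:frac}}\label{sec2}

We need three standard facts. The first collects theorems of Edmonds (see \cite{Schrijver}).

\begin{fact}\label{fact1}
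For matroids $\M$ and $\N$ on $S$,
\[
P(\M)=\{x\ge0: x(A)\le\rk_\M(A)\text{ for all }A\subseteq S\}
\]
and $P(\M\cap\N)=P(\M)\cap P(\N)$. The matching polytope of a graph consists of the vectors $x\ge0$ that have weight at most $1$ at each vertex, and weight at most $(|U|-1)/2$ inside each vertex set $U$ of odd size at least $3$.
\end{fact}

A set or a vertex is \emph{tight} if $x$ satisfies its inequality with equality. The \emph{span} of a collection of inequalities is the linear span of their coefficient vectors.

\begin{fact}\label{fact2}
Let $x$ be a point of the matching polytope with all coordinates positive. There is a laminar family of tight odd sets whose inequalities, together with those of the tight vertices, span all tight inequalities.
\end{fact}

Indeed, by the theorem of Cunningham and Marsh \cite{CM}, every integral objective has an optimal dual solution whose odd sets form a laminar family. By complementary slackness, every nonnegative integral combination of tight inequalities therefore lies in the span of the tight vertices and some laminar family of tight odd sets. These combinations cannot be covered by finitely many proper subspaces of their span, so one laminar family suffices.

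\begin{fact}\label{fact3}
For $A\subseteq S$, the matroid $(\M|A)\oplus(\M/A)$ is contained in $\M$, and the rank of a set $Z$ in it is
\[
\rk_\M(Z\cap A)+\rk_\M(Z\cup A)-\rk_\M(A).
\]
It equals $\M$ only if $A$ is a union of connected components of $\M$.
\end{fact}

From now on $\C$ is of one of the two types in Theorem~\ref{thm:frac}. For the induction we exempt some elements from the bound involving $\beta$.

\begin{defn}
An element is \emph{free} if it is a coloop of $\LL$. Let $F$ be the set of free elements and let $G=S\setminus F$. A vector $x\in P(\C)$ is \emph{admissible} if $x(A)\le\beta\rk_\LL(A)$ for all $A\subseteq G$.
\end{defn}

Decreasing coordinates, while keeping them nonnegative, preserves admissibility. If $\LL$ is restricted, contracted, or split as in Fact~\ref{fact3}, then the free elements that remain are still free.

In the next two lemmas $x$ is admissible. A \emph{reduction with loss $\ell$} consists of a family $\C'$ of the same type as $\C$ and a matroid $\LL'$, both on a proper subset of $S$, and an admissible vector $x'$ for them, such that
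\[
\nu'\le\nu-1\qquad\text{and}\qquad |x'|\ge|x|-\ell .
\]
Here $\nu'$ is the largest size of a set in $\C'\cap\LL'$, and $\beta$ is unchanged.

\begin{lem}\label{lem:commit}
If $e$ is free and $x_e>0$, then there is a reduction with loss $2-x_e$.
\end{lem}

\begin{proof}
If $\C=\M\cap\N$, let $\C'=(\M/e)\cap(\N/e)$. In the case of a graph, let $\C'$ consist of the matchings that remain when the ends of $e$ are deleted. Let $\LL'$ be the restriction of $\LL$ to the ground set of $\C'$. Since $e$ is free, adding $e$ to a set in $\C'\cap\LL'$ gives a set in $\C\cap\LL$. Hence $\nu'\le\nu-1$.

Write $x$ as a convex combination of members of $\C$. Those that contain $e$ have total coefficient $x_e$, and deleting $e$ turns them into members of $\C'$. Each of the others becomes a member of $\C'$ after the deletion of at most two elements. The resulting combination $x'$ is at most $x$ in every coordinate, so it is admissible, and $|x|-|x'|\le x_e+2(1-x_e)$.
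\end{proof}

The second lemma is the postponed exchange. The elements of $K$ all have the same span in $\N$. We make room for all of them in $\LL$, and leave it to $\M$ to choose one at the end.

\begin{lem}\label{lem:exchange}
Let $\C=\M\cap\N$, and let $K$ be a component of $\N$ of rank $1$ such that $x(K)=1$ and $K\in\LL$. Then there is a reduction with loss
\[
1+\sum_{e\in K\cap G}(\beta-x_e).
\]
\end{lem}

\begin{proof}
On $S'=S\setminus K$ define $\N'=\N|S'$, $\LL'=\LL/K$ and
\[
\M'=\{I\subseteq S': I+e\in\M\text{ for some }e\in K\}.
\]
We check that $\M'$ is a matroid. It is hereditary, and it contains $\emptyset$ because $x(K)>0$. Let $I,J\in\M'$ with $|I|<|J|$, and let $e,e'\in K$ satisfy $I+e\in\M$ and $J+e'\in\M$. Augment $I+e$ by an element $z$ of $J+e'$. If $z\in J$, then $I+z\in\M'$. Otherwise $\rk_\M(I\cup K)\ge|I|+2$. In this case take $z'\in J\setminus I$ with $I+z'\in\M$. The set $I+z'$ is too small to span $K$, so $I+z'\in\M'$.

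Let $I\in\M'\cap\N'\cap\LL'$ and choose $e\in K$ with $I+e\in\M$. Then $I+e\in\N$ because $K$ is a component of rank $1$, and $I+e\in\LL$ because $I\cup K\in\LL$. Hence $\nu'\le\nu-1$.

Write $x$ as a convex combination of members of $\M\cap\N$. Each of them has at most one element in $K$, and since $x(K)=1$ it has exactly one. Deleting this element shows that the restriction of $x$ to $S'$ belongs to $P(\M'\cap\N')$.

It remains to restore admissibility. Put $K_0=K\cap G$. By Fact~\ref{fact1}, the restriction of $x/\beta$ to $G$ is a convex combination of sets $I\in\LL|G$. Augmenting $K_0$ from $I$ gives a set $I'\subseteq I\setminus K_0$ such that $I'\cup K_0\in\LL$ and $I'$ omits at most $|K_0\setminus I|$ elements of $I\setminus K_0$. Since $K\setminus K_0$ consists of coloops, $I'\in\LL'$.

On $G\setminus K$ let $x'$ be $\beta$ times the corresponding combination of the sets $I'$, and on $F\setminus K$ let $x'=x$. Then $x'\le x$ on $S'$, and $x'$ is admissible for $\M'\cap\N'$ and $\LL'$. The average of $|K_0\setminus I|$ is $\sum_{e\in K_0}(1-x_e/\beta)$, so
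\[
|x|-|x'|\le x(K)+\sum_{e\in K_0}(\beta-x_e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Put $\kappa=2$ if $\C=\M\cap\N$, and $\kappa=3$ if $\C$ is the family of matchings of a graph. Let $\alpha=(\kappa-1)\beta/2$, and let $\nu^*(\beta)$ be the maximum of $|x|$ over all admissible $x$. It is enough to show that
\begin{equation}\label{eq:goal}
\nu^*(\beta)\le(1+\alpha)\nu
\end{equation}
under each of the following conditions:
\begin{enumerate}[(i)]
\item $\kappa=2$ and $\beta\le2/5$;
\item $\beta\le2/(\kappa+1)$ and $\alpha\nu<1$.
\end{enumerate}
Each condition remains true when $\beta$ or $\nu$ decreases.

Fix $\kappa$ and one of the conditions, and suppose that \eqref{eq:goal} fails. Choose a counterexample with $|S|$ as small as possible. Subject to this, minimize the total number of independent sets in the matroids involved, namely $\M,\N,\LL$ if $\kappa=2$, and $\LL$ alone if $\kappa=3$. In particular, there is no reduction with loss at most $1+\alpha$ from a vector attaining $\nu^*(\beta)$, since it would give a smaller counterexample.

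Under condition (ii) we may also assume that
\begin{equation}\label{eq:small}
\nu^*(\beta)<\nu+1 .
\end{equation}
Indeed, $\nu^*$ is continuous on $[0,\infty)$, being the value of a linear program whose right-hand side is affine in $\beta$. For $\beta=0$ the admissible vectors are supported on $F$, so $\nu^*(0)\le\nu$. If \eqref{eq:small} fails, we can therefore decrease $\beta$ until $\nu^*(\beta)$ lies strictly between the original value of $(1+\alpha)\nu$ and $\nu+1$. The result is still a counterexample.

Let $x$ be a vertex of the polytope of admissible vectors with $|x|=\nu^*(\beta)$.

\begin{claim}\label{claim1}
All coordinates of $x$ are positive, and $x_e<1-\alpha$ for every free element $e$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim1}]
\renewcommand{\qedsymbol}{}
Deleting an element with $x_e=0$ would give a smaller counterexample. A free element with $x_e\ge1-\alpha$ would give a reduction with loss at most $1+\alpha$, by Lemma~\ref{lem:commit}.
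\end{proof}

Thus no nonnegativity constraint is tight, and since $x$ is a vertex, the other tight inequalities span $\mathbb R^S$. Also, none of our matroids has a loop. Hence every component of $\LL$ contained in $G$ contains a circuit and has at least two elements.

\begin{claim}\label{claim2}
Every set $A\subseteq G$ with $x(A)=\beta\rk_\LL(A)$ is a union of components of $\LL$. If $\kappa=2$, then every tight set of $\M$ is a union of tight components of $\M$, and the same holds for $\N$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim2}]
\renewcommand{\qedsymbol}{}
For every $Z\subseteq G$ we have
\begin{align*}
x(Z)&=x(Z\cap A)+x(Z\cup A)-x(A)\\
&\le\beta\bigl(\rk_\LL(Z\cap A)+\rk_\LL(Z\cup A)-\rk_\LL(A)\bigr).
\end{align*}
By Fact~\ref{fact3}, $x$ remains admissible when $\LL$ is replaced by $(\LL|A)\oplus(\LL/A)$, and this replacement does not increase $\nu$. By minimality the two matroids are equal, so $A$ is a union of components.

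The same computation, with $1$ in place of $\beta$ and $S$ in place of $G$, applies to $\M$ and $\N$. Both weight and rank are additive over components, so every component inside a tight set is tight.
\end{proof}

We first finish the proof under condition (i). Let $\K$ be the list consisting of the tight components of $\M$, the tight components of $\N$, and the components of $\LL$ contained in $G$. By Claim~\ref{claim2} their incidence vectors span $\mathbb R^S$, so $|S|\le|\K|$. If the tight components of $\M$ cover $S$ and so do those of $\N$, then these vectors are linearly dependent, and $|S|<|\K|$.

Give every element one token. A free element passes $1/2$ to its component in $\M$ and $1/2$ to its component in $\N$. An element of $G$ passes $1/4$ to each of these two components and $1/2$ to its component in $\LL$. Every component of $\LL$ in $G$ receives at least $1$.

Suppose that every tight component of $\M$ and of $\N$ also receives at least $1$. Then $|S|=|\K|$ and nothing is passed to a component outside $\K$. So the tight components of each of $\M$ and $\N$ cover $S$, which gives $|S|<|\K|$, a contradiction. Thus some tight component $K$, say of $\N$, receives less than $1$.

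Either $K$ consists of one free element and at most one element of $G$, or it consists of at most three elements of $G$. Every element of $G$ has weight at most $\beta\le2/5$, so in both cases $x(K)<2$. Since $x(K)=\rk_\N(K)$ is a positive integer, both sides equal $1$.

In the first case, Claim~\ref{claim1} shows that $K$ contains an element $e\in G$ with $x_e>\beta/2$. Here $K\in\LL$ and $\beta-x_e<\beta/2$. In the second case $\beta\rk_\LL(K)\ge1$, so $\rk_\LL(K)\ge3$. Hence $|K|=3$, $K\in\LL$, and
\[
\sum_{e\in K}(\beta-x_e)=3\beta-1\le\beta/2 .
\]
In both cases Lemma~\ref{lem:exchange} gives a reduction with loss at most $1+\beta/2$, which is impossible.

Now assume condition (ii). Let $f=|F|$, let $t$ be the number of components of $\LL$ in $G$, and put $d=|G|-t$. By the remark preceding Claim~\ref{claim2},
\begin{equation}\label{eq:d}
|G|\le2d\qquad\text{and}\qquad\rk_\LL(G)\le d .
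\end{equation}

\begin{claim}\label{claim3}
$f+d\le\kappa\nu$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim3}]
\renewcommand{\qedsymbol}{}
We have $|S|=f+d+t$. By Claim~\ref{claim2}, the tight inequalities coming from $\LL$ span a space of dimension at most $t$. So it suffices to show that those of $P(\C)$ span a space of dimension at most $\kappa\nu$.

Let $\kappa=2$. The tight components of $\M$ are disjoint and each has weight at least $1$. By \eqref{eq:small} there are at most $\nu$ of them. The same holds for $\N$, and Claim~\ref{claim2} gives the bound.

Let $\kappa=3$. Write $x$ as a convex combination of matchings with positive coefficients. By \eqref{eq:small}, one of these matchings, $R$, has at most $\nu$ edges. It satisfies every tight inequality with equality. In particular it covers all tight vertices, so there are at most $2\nu$ of them.

Take the laminar family given by Fact~\ref{fact2}. A member $U$ contains at most $(|U|-1)/2$ members, counting itself. This follows by induction, because parity shows that the maximal members $U_1,\ldots,U_k$ properly contained in $U$ satisfy $\sum_i(|U_i|-1)\le|U|-3$. The maximal members $U$ of the family are disjoint, and each contains $(|U|-1)/2$ edges of $R$. Hence the family has at most $\nu$ members, and the dimension is at most $3\nu$.
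\end{proof}

\begin{claim}\label{claim4}
$|x|\le\nu+\beta d/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim4}]
\renewcommand{\qedsymbol}{}
By Fact~\ref{fact1} there is a random set $I\in\LL|G$ that contains each $e\in G$ with probability $x_e/\beta$. By \eqref{eq:d}, the expectation of $x(G\setminus I)$ is
\[
\sum_{e\in G}x_e\Bigl(1-\frac{x_e}{\beta}\Bigr)\le\frac{\beta|G|}{4}\le\frac{\beta d}{2}.
\]
Fix $I$ with $x(G\setminus I)\le\beta d/2$. Since $F\cup I\in\LL$, every member of $\C$ meets $F\cup I$ in at most $\nu$ elements. As $x\in P(\C)$, it follows that $x(F\cup I)\le\nu$.
\end{proof}

If $f\ge\nu$, then $d\le(\kappa-1)\nu$ by Claim~\ref{claim3}, and Claim~\ref{claim4} gives $|x|\le(1+\alpha)\nu$. If $f<\nu$, then Claims~\ref{claim1} and~\ref{claim3} and \eqref{eq:d} give
\[
|x|=x(F)+x(G)\le(1-\alpha)f+\beta d\le(1-\alpha-\beta)f+\kappa\beta\nu .
\]
Condition (ii) says that $1-\alpha-\beta\ge0$. The right-hand side is therefore at most
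\[
(1-\alpha-\beta+\kappa\beta)\nu=(1+\alpha)\nu .
\]
In either case \eqref{eq:goal} holds, contrary to our choice.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:graphs}}\label{sec3}

Let $A_1,\ldots,A_m$ be the given sets of size $n$. Take the set of occurrences as the new ground set, and make different occurrences of the same element parallel, in both matroids or in the graph. Let $\C$ be the resulting family of common independent sets or of matchings. Let $\LL$ be the partition matroid whose parts are the classes of the scrambling. A set in $\C\cap\LL$ gives a rainbow set of the required kind and of the same size, so we must show that $\nu\ge n$.

Let $x$ be the vector with all coordinates $1/m$. It is the average of the incidence vectors of $m$ members of $\C$, so $x\in P(\C)$ and $|x|=n$. Since the classes have size at most $b$, every set $A$ satisfies $|A|\le b\rk_\LL(A)$. Thus $x$ satisfies the hypothesis of Theorem~\ref{thm:frac} with $\beta=b/m$. Suppose that $\nu\le n-1$.

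In Theorem~\ref{thm:main} we have $\beta<2/(n-1)\le2/3$, and so $\beta\nu<2$. Part (a) of Theorem~\ref{thm:frac} gives
\[
n=|x|\le(1+\beta/2)(n-1)<n .
\]
In Theorem~\ref{thm:graphs} we have $\beta<1/(n-1)\le1/2$, and so $\beta\nu<1$. Part (b) gives
\[
n=|x|\le(1+\beta)(n-1)<n .
\]
These contradictions prove both theorems.\qed

\end{document}
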